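\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\NN}{{\mathbb N}_0}
\newcommand{\Mean}{\mathcal M}

\begin{document}

\title[Additive bases of large order]{Additive bases of large order, with applications to the Erd\H{o}s--Tur\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Erd\H{o}s--Tur\'an conjecture for order $h$ asserts that if every nonnegative integer is a sum of $h$ elements of a set $A$, then the number of such representations is unbounded. We prove that the conjecture holds in the limit of large order: some integer has more than $\sqrt h/12$ representations, no two of which are rearrangements of each other. Thus any given bound on the representation function is impossible for all but finitely many orders. We also show that for every $h\ge3$, an asymptotic basis of order $h$ represents infinitely many integers in at least four such ways. For fixed $h$, the conjecture itself remains open.
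\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A set of integers may be called economical if its sums reach every integer with little repetition. Every integer must be represented at least once, and the ideal would be to represent it exactly once. It appears to be impossible to come anywhere near this ideal, and our aim is a lower bound for the repetition that grows with the number of summands.

For $A\subseteq\NN=\{0,1,2,\dots\}$, define
\[
r_h(n):=\#\{(b_1,\dots,b_h)\in A^h\colon b_1\le\dots\le b_h,\ b_1+\dots+b_h=n\},
\]
so that rearrangements are not counted separately. The set $A$ is a \emph{basis of order $h$} if $r_h(n)\ge1$ for all $n\in\NN$, and an \emph{asymptotic basis of order $h$} if this holds for all large $n$. Erd\H{o}s and Tur\'an~\cite{ET} conjectured that $r_2$ is unbounded for every asymptotic basis of order~$2$, and the same is conjectured for every order $h\ge2$; see~\cite{Nathanson,Tafula}. Adjoining finitely many elements to $A$ does not affect the boundedness of $r_h$, so the conjecture may equally well be stated for bases. Our main theorem shows that when $h$ is large, a finite initial interval already forces many representations.

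\begin{theorem}\label{thm:main}
Let $m$ and $h$ be positive integers with $h\ge m^2$, and let $A\subseteq\NN$. If $r_h(n)\ge1$ for all $0\le n\le(h+1)^{m-1}$, then
\[
\sup_{n\ge0} r_h(n)\ge\frac{m+1}{12}.
\]
\end{theorem}

We state the consequences first and describe the proof afterwards. The principal one is a lower bound in the Erd\H{o}s--Tur\'an problem that tends to infinity with the order.

\begin{corollary}\label{cor:basis}
For every basis of order $h$, there is an integer $n$ with $r_h(n)>\sqrt h/12$.
\end{corollary}

The closest earlier results concern $h=2$ and depend on computer searches. Grekos, Haddad, Helou and Pihko~\cite{GHHP} showed that every basis of order~$2$ represents some integer in at least $6$ ordered ways. Borwein, Choi and Chu~\cite{BCC} raised this to $8$, which gives $\sup r_2\ge4$. In the other direction, Erd\H{o}s and Tetali~\cite{ETet} constructed asymptotic bases of every order with $r_h(n)=O_h(\log n)$. We know of no earlier lower bound for $\sup r_h$ that is unbounded in~$h$. Corollary~\ref{cor:basis} supplies one, but it falls short of the conjecture, since the bound is finite for each individual~$h$.

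A set with $r_h(n)\le g$ for all $n$ is called a \emph{$B_h[g]$ set}. Dowd~\cite{Dowd} and Nathanson~\cite{Nathanson} used compactness to put the Erd\H{o}s--Tur\'an conjecture in finite form: for each $g$ and $h\ge2$, the $h$-fold sums of a $B_h[g]$ set should be unable to cover arbitrarily long initial intervals. We confirm this for each $g$ and all but finitely many~$h$, with a length that is polynomial in~$h$.

\begin{corollary}\label{cor:Bhg}
Let $g\ge1$ and $h\ge144g^2$ be integers. If $A\subseteq\NN$ is a $B_h[g]$ set, then some integer $0\le n\le(h+1)^{12g-1}$ is not a sum of $h$ elements of~$A$.
\end{corollary}

Theorem~\ref{thm:main} gives no information about $\limsup r_h(n)$, and none about small orders. For these we have a second result, which says that a bounded representation function has to oscillate. Put
\[
\kappa_h:=1-\binom h{\lfloor h/2\rfloor}^{-1}.
\]

\begin{theorem}\label{thm:gap}
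Let $h\ge2$ and $1\le u\le v$, and let $A\subseteq\NN$. If $r_h$ is bounded, and $u\le r_h(n)\le v$ for all $n$ outside a set of density zero, then
\[
\sqrt v-\sqrt u\ge\sqrt{\kappa_h}.
\]
\end{theorem}

For $h=2$ we have $\kappa_2=\frac12$, and this is essentially S\'andor's inequality~\cite{Sandor}. It gives $\limsup r_2(n)\ge3$ for asymptotic bases; see also Konstantoulas~\cite{Konstantoulas}. For larger $h$ the constant $\kappa_h$ is large enough to gain one more representation.

\begin{corollary}\label{cor:four}
Let $h\ge3$, and suppose that the sums of $h$ elements of $A\subseteq\NN$ have density~$1$. Then $r_h(n)\ge4$ for infinitely many~$n$. In particular, this holds for every asymptotic basis of order~$h$.
\end{corollary}

Theorem~\ref{thm:main} comes from estimating $a_0+a_1+\dots+a_m$ from both sides, where $a_0<a_1<\cdots$ are the elements of~$A$. If $r_h$ is small, then this sum is large by the pigeonhole principle. For the upper bound, we observe that the $h$-fold sums of $a_0,\dots,a_{m-1}$ cover every residue class modulo~$a_m$. This point of view is familiar from the postage stamp problem, as in R\o dseth~\cite{Rodseth}, and it amounts to a lattice covering by discrete simplices; lower bounds for the density of the continuous analogue are studied by Xue and Zong~\cite{XueZong}. We show that the covering must be wasteful by a factor proportional to~$m$. The reason is that a class with too few representations of a slightly larger order could have all of them ruled out by prescribing a few summands.

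The proof of Theorem~\ref{thm:gap} uses generating functions near the unit circle, in the manner of Erd\H{o}s and Fuchs~\cite{EF}. It rests on the fact that an autoconvolution and an autocorrelation have Fourier transforms of the same modulus, combined with Cauchy--Schwarz against a kernel; compare Green~\cite{Green} and Martin and O'Bryant~\cite{MO}. Moving half of the summands to the other side of an equation is a standard device in the study of $B_h$ sets; see Jia~\cite{Jia}.

Section~\ref{sec:notation} contains the notation and two elementary estimates. The theorems are proved in Sections~\ref{sec:main} and~\ref{sec:gap}, which are independent of each other, and the corollaries follow in Section~\ref{sec:corollaries}. In Section~\ref{sec:open} we discuss how far these results might be strengthened.

\section{Notation and preliminary estimates}\label{sec:notation}

For integers $m\ge1$ and $H\ge0$, we write
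\[
\Delta_m(H):=\{x=(x_0,\dots,x_{m-1})\in\NN^m\colon x_0+\dots+x_{m-1}=H\}
\]
for the discrete simplex, and
\begin{equation}\label{eq:V}
V_m(H):=|\Delta_m(H)|=\binom{H+m-1}{m-1}=\prod_{i=1}^{m-1}\frac{H+i}{i}
\end{equation}
for its size. The points of $\Delta_m(H)$ correspond to the multisets of size $H$ drawn from $m$ given objects. Note that $V_m(H)$ is nondecreasing in $m$ and is at most $(H+1)^{m-1}$. We write $\min x$ for the smallest coordinate of~$x$. The first lemma says that this coordinate is small on average.

\begin{lemma}\label{lem:min}
If $m\ge2$ and $H\ge0$, then
\[
\sum_{x\in\Delta_m(H)}(1+\min x)\le V_m(H)\bigg(1-\exp\Big({-\frac{m(m-1)}{H+m-1}}\Big)\bigg)^{-1}.
\]
\end{lemma}

\begin{proof}
Subtracting $j$ from every coordinate identifies the points with $\min x\ge j$ with the points of $\Delta_m(H-jm)$. The left-hand side therefore equals $\sum_{0\le j\le H/m}V_m(H-jm)$. By~\eqref{eq:V},
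\[
\frac{V_m(H-jm)}{V_m(H)}=\prod_{i=1}^{m-1}\Big(1-\frac{jm}{H+i}\Big)\le\exp\Big({-\frac{jm(m-1)}{H+m-1}}\Big),
\]
and summing the geometric series gives the lemma.
\end{proof}

The remaining notation is needed only in Section~\ref{sec:gap}. Let $N\ge2$ be a parameter that will tend to infinity, and set
\[
\rho:=e^{-1/N},\qquad z:=\rho e^{2\pi i\theta},\qquad Z:=\sum_{n\ge0}\rho^{2n},
\]
so that $Z\sim N/2$. Integrals are taken over $-\frac12\le\theta\le\frac12$. For a bounded function $f$ on $\NN$, define the weighted mean
\[
\Mean(f):=\frac1Z\sum_{n\ge0}f(n)\rho^{2n}.
\]
If $f$ vanishes outside a set of density zero, then partial summation shows that $\Mean(f)\to0$ as $N\to\infty$. Our kernel is $K(\theta):=1/(1-z)$.

\begin{lemma}\label{lem:kernel}
We have $\int|K|^2\,d\theta=Z$ and $\int|K|\,d\theta=O(\log N)$. Moreover, for every bounded~$f$,
\[
\int\bigg(\sum_{n\ge0}f(n)z^n\bigg)\overline{K(\theta)}\,d\theta=Z\,\Mean(f).
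\]
\end{lemma}

\begin{proof}
Since $K=\sum_{n\ge0}z^n$, the two identities are cases of Parseval's identity. The estimate follows from
\[
|1-z|^2=(1-\rho)^2+4\rho\sin^2\pi\theta\gg N^{-2}+\theta^2. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Lemma~\ref{lem:lower} gives the lower bound for $a_0+\dots+a_m$, and Lemma~\ref{lem:cover} is the source of the upper bound. The latter has a free parameter $d$, which we will take to be about $h/m$.

\begin{lemma}\label{lem:lower}
Let $a_0,\dots,a_m$ be distinct elements of $A\subseteq\NN$, and let $g$ be a real number such that $r_h(n)\le g$ for all~$n$. Then
\[
V_{m+1}(h)\le g\bigg(1+\frac{2h}{m+1}\sum_{i=0}^m a_i\bigg).
\]
\end{lemma}

\begin{proof}
Choose $x$ uniformly from $\Delta_{m+1}(h)$ and, independently, $U$ uniformly from $[0,1)$. Put $Y:=U+\sum_{i=0}^m x_ia_i$. Distinct points $x$ give distinct multisets of elements of $A$, so $Y$ is a nonnegative random variable whose density is at most $D:=g/V_{m+1}(h)$. Hence
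\[
{\mathbb E}\,Y=\int_0^\infty{\mathbb P}(Y>y)\,dy\ge\int_0^{1/D}(1-Dy)\,dy=\frac{V_{m+1}(h)}{2g}.
\]
By symmetry each $x_i$ has mean $h/(m+1)$, so that ${\mathbb E}\,Y=\frac12+\frac h{m+1}\sum_{i=0}^m a_i$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $q$ be a positive integer and $a=(a_0,\dots,a_{m-1})$ a vector of integers. Suppose that the numbers $y\cdot a$, for $y\in\Delta_m(h)$, meet every residue class modulo~$q$. Then for every integer $d\ge0$,
\[
(d+1)\,q\le\sum_{x\in\Delta_m(h+d)}(1+\min x).
\]
\end{lemma}

\begin{proof}
For a residue class $c$ modulo $q$, let
\[
X_c:=\{x\in\Delta_m(h+d)\colon x\cdot a\equiv c \pmod q\}.
\]
These $q$ sets partition $\Delta_m(h+d)$, so it suffices to prove that
\begin{equation}\label{eq:fibre}
\sum_{x\in X_c}(1+\min x)\ge d+1
\end{equation}
for every~$c$.

Suppose that~\eqref{eq:fibre} fails for some~$c$. For each $x\in X_c$, choose an index $i(x)$ with $x_{i(x)}=\min x$. Write $e_0,\dots,e_{m-1}$ for the standard unit vectors. The coordinates of
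\[
\sum_{x\in X_c}(1+\min x)\,e_{i(x)}
\]
add up to at most~$d$. Increasing one coordinate if necessary, we obtain a point $s\in\Delta_m(d)$ with
\begin{equation}\label{eq:block}
s_{i(x)}>x_{i(x)}\qquad\text{for every }x\in X_c.
\end{equation}
By hypothesis there is a point $y\in\Delta_m(h)$ with $y\cdot a\equiv c-s\cdot a\pmod q$. Then $x:=y+s$ belongs to $X_c$ and satisfies $x_i\ge s_i$ for every~$i$. This contradicts~\eqref{eq:block}.
\end{proof}

Counting alone gives $q\le V_m(h)$ under the hypothesis of Lemma~\ref{lem:cover}, and that would lead only to a constant in Theorem~\ref{thm:main}. Lemmas~\ref{lem:min} and~\ref{lem:cover} together save a factor proportional to~$m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m\le11$, the conclusion follows from $r_h(0)\ge1$. Assume that $m\ge12$, and put $V:=V_m(h)$. List the elements of $A$ as $a_0<a_1<\cdots$, and note that $a_0=0$.

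Let $1\le i\le m$. A set of at most $i$ integers has at most $V_i(h)$ different $h$-fold sums, whereas all of the $V_i(h)+1$ integers in $[0,V_i(h)]$ are $h$-fold sums of elements of~$A$. Hence $A$ has more than $i$ elements in that interval. In other words, $a_i$ exists and $a_i\le V_i(h)$. Since $h\ge m^2$, it follows that
\begin{equation}\label{eq:small}
\sum_{i=0}^{m-1}a_i\le\sum_{j=0}^{m-2}\binom{h+j}{j}=\binom{h+m-1}{m-2}=\frac{m-1}{h+1}\,V<\frac Vm.
\end{equation}

Next we bound $a_m$. Since $a_m\le V\le(h+1)^{m-1}$, each of $0,1,\dots,a_m-1$ is a sum of $h$ elements of $A$, and only $a_0,\dots,a_{m-1}$ can occur in these sums. We may therefore apply Lemma~\ref{lem:cover} with $q=a_m$. Take $d:=\lfloor h/m\rfloor$ and $H:=h+d$. Then $d+1>h/m$, and by~\eqref{eq:V},
\[
\frac{V_m(H)}{V}=\prod_{i=1}^{m-1}\Big(1+\frac d{h+i}\Big)\le\Big(1+\frac1m\Big)^{m-1}<e.
\]
Put $t:=m^2/h$, so that $0<t\le1$. As $m\le h/m$, we have $H+m-1\le h(1+2/m)$, and so
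\[
\frac{m(m-1)}{H+m-1}\ge\frac{m-1}{m+2}\,t\ge\frac{11}{14}\,t.
\]
Lemmas~\ref{lem:cover} and~\ref{lem:min} now give
\[
a_m<\frac mh\cdot\frac{eV}{1-e^{-11t/14}}=\frac{eV}{m}\cdot\frac{t}{1-e^{-11t/14}}.
\]
The last fraction is an increasing function of $t>0$, and $e^{-11/14}<0.456$. Therefore
\begin{equation}\label{eq:large}
a_m<\frac{e}{0.544}\cdot\frac Vm<\frac{5V}m.
\end{equation}

Suppose finally that $r_h(n)\le g:=(m+1)/12$ for all~$n$. By~\eqref{eq:small} and~\eqref{eq:large} we have $a_0+\dots+a_m<6V/m$, and so Lemma~\ref{lem:lower} yields
\[
V+\frac{hV}m=V_{m+1}(h)<g+\frac{m+1}{12}\cdot\frac{2h}{m+1}\cdot\frac{6V}m=g+\frac{hV}m.
\]
Thus $V<g$. This is impossible, because $V\ge V_2(h)=h+1>g$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

Throughout this section $h\ge2$ is fixed and $r:=r_h$ is bounded by a constant~$B$. Implied constants may depend on $h$ and $B$, and $o(1)$ refers to the limit $N\to\infty$. Put
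\[
k:=\lfloor h/2\rfloor,\qquad l:=h-k,\qquad C:=\binom hk.
\]
Write $\sigma(S)$ for the sum of a finite multiset $S$, and let $r^*(n)$ be the number of $h$-element subsets $S\subseteq A$ with $\sigma(S)=n$. Thus $0\le r^*\le r$. Define
\[
F(z):=\sum_{a\in A}z^a,\qquad G(z):=\sum_{n\ge0}r^*(n)z^n,\qquad W(z):=\sum_{(P,Q)}z^{\sigma(P)}\,\overline z^{\,\sigma(Q)},
\]
where $(P,Q)$ runs over the pairs of \emph{disjoint} subsets of $A$ with $|P|=k$ and $|Q|=l$.

We will compare two estimates for $\int|W|^2\,d\theta$. Lemma~\ref{lem:repeat} disposes of repeated summands, and the estimates themselves are Lemmas~\ref{lem:Wupper} and~\ref{lem:Wlower}.

\begin{lemma}\label{lem:repeat}
We have $\Mean(r-r^*)=o(1)$, and uniformly in $\theta$,
\[
|W(z)|=C\,|G(z)|+O(N^{1-1/h}).
\]
\end{lemma}

\begin{proof}
Let $A(x):=|A\cap[0,x]|$. There are at least $A(x)^h/h!$ multisets of size $h$ drawn from $A\cap[0,x]$, and their sums lie in $[0,hx]$. Hence $A(x)^h\le h!\,B(hx+1)$, and
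\[
F(\rho)=(1-\rho)\sum_{n\ge0}A(n)\rho^n=O(N^{1/h}).
\]
Consequently the sum of $\rho^{b_1+\dots+b_h}$, taken over the tuples in $A^h$ with a repeated entry, is at most
\[
\binom h2F(\rho)^{h-1}=O(N^{1-1/h}).
\]
This quantity bounds $Z\,\Mean(r-r^*)$, which proves the first assertion. It also gives
\begin{align*}
h!\,G(z)&=F(z)^h+O(N^{1-1/h}),\\
k!\,l!\,W(z)&=F(z)^k\,\overline{F(z)}^{\,l}+O(N^{1-1/h}).
\end{align*}
The two main terms have the same modulus, and the second assertion follows.
\end{proof}

\begin{lemma}\label{lem:Wupper}
We have
\[
\frac1Z\int|W|^2\,d\theta\le C\,\Mean(r)+C^2\,\Mean(r^2-r)+o(1).
\]
\end{lemma}

\begin{proof}
By orthogonality, the integral is a sum over the quadruples $(P,Q,P',Q')$ for which $(P,Q)$ and $(P',Q')$ are pairs as in the definition of $W$ and
\[
\sigma(P)-\sigma(Q)=\sigma(P')-\sigma(Q').
\]
Let $S$ be the multiset union of $P$ and $Q'$, and let $S'$ be that of $P'$ and~$Q$. These multisets have size $h$ and the same sum $n$, and the quadruple contributes~$\rho^{2n}$.

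A given ordered pair $(S,S')$ arises from at most $C^2$ quadruples, since the quadruple is determined by the choice of $P$ in $S$ and of $P'$ in~$S'$. We use this bound for the $r(n)^2-r(n)$ pairs with $S\ne S'$, and for the $r(n)-r^*(n)$ pairs in which $S=S'$ has a repeated element.

In the remaining $r^*(n)$ pairs, $S=S'$ is a set. Here $Q$ is a subset of $S$ disjoint from $P$, so $Q\subseteq S\setminus P=Q'$. This forces $Q=Q'$ and $P=P'$, and so there are only $C$ quadruples. Altogether,
\[
\frac1Z\int|W|^2\,d\theta\le C^2\,\Mean(r^2-r)+C^2\,\Mean(r-r^*)+C\,\Mean(r^*),
\]
and Lemma~\ref{lem:repeat} completes the proof.
\end{proof}

\begin{lemma}\label{lem:Wlower}
We have
\[
\frac1Z\int|W|^2\,d\theta\ge C^2\,\Mean(r)^2-o(1).
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:kernel} and~\ref{lem:repeat} and the Cauchy--Schwarz inequality,
\begin{align*}
CZ\,\Mean(r^*)=C\int G\,\overline K\,d\theta
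&\le\int|W|\,|K|\,d\theta+O(N^{1-1/h}\log N)\\
&\le\bigg(Z\int|W|^2\,d\theta\bigg)^{1/2}+o(Z).
\end{align*}
Since $\Mean(r^*)=\Mean(r)+o(1)$ and $0\le\Mean(r)\le B$, dividing by $Z$ and squaring gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $\lambda:=\Mean(r)$, so that $u-o(1)\le\lambda\le B$. Lemmas~\ref{lem:Wupper} and~\ref{lem:Wlower} together show that
\[
\Mean(r^2)\ge\lambda^2+\Big(1-\frac1C\Big)\lambda-o(1)=\lambda^2+\kappa_h\lambda-o(1).
\]
The bounded function $(r-u)(v-r)$ is nonnegative outside a set of density zero, and so
\[
\Mean(r^2)\le(u+v)\lambda-uv+o(1).
\]
Comparing these two inequalities and dividing by $\lambda$, we find that
\[
u+v-\kappa_h\ge\lambda+\frac{uv}\lambda-o(1)\ge2\sqrt{uv}-o(1).
\]
Letting $N\to\infty$ gives $(\sqrt v-\sqrt u)^2\ge\kappa_h$.
\end{proof}

\section{Deriving the corollaries}\label{sec:corollaries}

The first two corollaries are Theorem~\ref{thm:main} with two different choices of~$m$, and the third comes from Theorem~\ref{thm:gap}.

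\begin{proof}[Proof of Corollary~\ref{cor:basis}]
A basis of order $h$ satisfies the hypothesis of Theorem~\ref{thm:main} with $m=\lfloor\sqrt h\rfloor$, and $m+1>\sqrt h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Bhg}]
Take $m=12g$, so that $h\ge m^2$. If every integer in $[0,(h+1)^{m-1}]$ were represented, then Theorem~\ref{thm:main} would give $\sup r_h\ge g+\frac1{12}$, and $A$ would not be a $B_h[g]$ set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
Suppose that $r_h(n)\le3$ for all large~$n$. Then $r_h$ is bounded, and Theorem~\ref{thm:gap} applies with $u=1$ and $v=3$. It gives
\[
\kappa_h\le(\sqrt3-1)^2<0.54.
\]
But $\binom h{\lfloor h/2\rfloor}\ge3$ when $h\ge3$, so that $\kappa_h\ge\frac23$.
\end{proof}

\section{Open problems}\label{sec:open}

The exponent in Corollary~\ref{cor:Bhg} has to grow with~$g$. To see this, let $h\ge m\ge2$, put $b:=\lfloor h/m\rfloor+1$, and consider
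\[
A=\{0,1,b,\dots,b^{m-1}\}.
\]
Expansion in base $b$ shows that $r_h(n)\ge1$ for all $0\le n\le(h/m)^m$. Any representation of an integer $n$ is determined by $n$ together with the $m-1$ carries that occur, out of the places $1,b,\dots,b^{m-2}$, when its terms are added in base~$b$. Each unit carried lowers the number of nonzero terms by $b-1$, so the carries add up to at most $h/(b-1)<2m$. It follows that $r_h(n)\le\binom{3m-2}{m-1}<8^m$ for all~$n$. The best exponent for large $h$ thus lies between $\lfloor\log_8g\rfloor$ and $12g-1$ when $g\ge64$, and we do not know its order of growth.

It would also be interesting to replace $\sqrt h$ in Corollary~\ref{cor:basis} by a larger power of~$h$. Our argument stops at $m\approx\sqrt h$ because beyond that point the term $1$ dominates the average of $1+\min x$ in Lemma~\ref{lem:cover}.

Finally, Theorem~\ref{thm:gap} cannot exclude $u=1$ and $v=4$ for any order, since $\kappa_h<1$. The following analogue of Corollary~\ref{cor:basis} would follow from the Erd\H{o}s--Tur\'an conjecture, but we have not been able to prove it, even for $g=4$.

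\begin{conjecture}
For every $g$ there is an $h_0$ such that every asymptotic basis of order $h\ge h_0$ satisfies $\limsup_{n\to\infty}r_h(n)>g$.
\end{conjecture}

\end{document}
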